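# Sharp criteria for spatial uniformity and synchronization in arbitrary norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arcak proved that a reaction–diffusion system, or a diffusively coupled network, becomes spatially uniform if $J-\lambda_2D$ is contracting in a suitable Euclidean norm. Aminzare and Sontag asked what holds for other norms on general graphs and domains. We answer this question. For weighted $\ell_p$ norms, $\lambda_2$ must be replaced by $4(p-1)\lambda_2/p^2$, and this constant is best possible for every $1\le p\le\infty$. With $\lambda_2$ itself, the criterion fails for every non-Euclidean norm. On a fixed graph, the best constant valid for all norms is the optimal Markovian coupling rate of the random walk. We also show that Arcak's matrix inequality, with the symmetry requirement removed, is necessary and sufficient for a Jacobian test to exclude stationary patterns on all graphs or all domains.

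## 1. Introduction

### Setting

We study
$$\partial_tu=f(u)-DLu,\qquad u(t,\cdot):X\to\mathbb R^n,\qquad D=\operatorname{diag}(d_1,\dots,d_n),\quad d_k\ge0. \tag{1}$$
The *medium* $X$ is one of the following.

- A finite connected graph with at least two vertices, masses $m_i>0$ and symmetric weights $w_{ij}\ge0$. Here $(L\varphi)_i=m_i^{-1}\sum_jw_{ij}(\varphi_i-\varphi_j)$. We call the graph *simple* if all masses are $1$ and all nonzero weights are equal.
- The closure of a bounded connected smooth Euclidean domain. Here $m$ is Lebesgue measure and $L=-\Delta$ with Neumann conditions.

Let $\lambda_2$ be the least positive eigenvalue of $L$, and let $J=J_f$ be the Jacobian of $f$. Solutions are continuous curves in $C(X;\mathbb R^n)$ that satisfy the variation of constants formula. This includes classical solutions. A *pattern* is a nonconstant stationary solution. It is *stable* if its linearization has spectrum in the open left half-plane.

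The logarithmic norm associated with a norm on $\mathbb R^n$ is $\mu(A)=\lim_{h\downarrow0}(\|I+hA\|-1)/h$. We write $\mu_{p,Q}$ when the norm is $\|Qx\|_p$ with $Q$ positive diagonal, and $\mu_p$ when $Q=I$.

In sufficient conditions, $f$ is $C^1$, and the hypothesis on $J$ is needed only on a convex set containing the values of the solution. In counterexamples, $f$ is *admissible*: autonomous and smooth on $\mathbb R^n$, with bounded Jacobian.

### Previous results

Othmer [17] and Conway, Hoff and Smoller [9] proved asymptotic uniformity under the Euclidean bound $\sup\|J\|<\lambda_2\min_k d_k$. Arcak [5] weakened this to
$$\sup_x\ \mu\big(J(x)-\lambda_2D\big)<0, \tag{2}$$
for a norm $\sqrt{x^TPx}$ with $PD+DP\succeq0$.

Biochemical models often call for other norms. Aminzare and Sontag showed that $\sup\mu_{p,Q}(J)<0$ suffices [1], a condition that gains nothing from diffusion. They obtained non-Euclidean conditions of type (2) on intervals, and on paths, complete graphs, stars and their Cartesian products [2, 3]. They posed the general case as an open problem, both for graphs and for domains [2, §1].

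Jafarpour, Cisneros-Velarde and Bullo [13] later stated global synchronization conditions in terms of $\mu_{p,Q}(J)$, for all $p$ and all undirected graphs, that recover the linear threshold $\lambda_2$. Our results show that $\sup\mu_{p,Q}(J)<\lambda_2$ is not such a condition when $p\ne2$. Because of this conflict, Section 6 includes a ten-vertex counterexample that can be checked by hand.

### New results

Put
$$\theta_p=\frac{4(p-1)}{p^2},\qquad \theta_\infty=0 .$$

**Theorem 1 (the sharp $\ell_p$ criterion).** Let $1\le p\le\infty$.

(a) On any medium, if $\mu_{p,Q}(J(x)-\theta_p\lambda_2D)\le-c$ for all $x$, then every solution of (1) satisfies
$$[u(t)]\le e^{-ct}[u(0)],$$
where $[u]$ is the $L^p(m\otimes m)$ norm of $\|Q(u(\xi)-u(\eta))\|_p$.

(b) For every $\theta>\theta_p$ there are $n$, an admissible $f$ and a medium such that $\sup\mu_p(J)<\theta\lambda_2$, but (1) with $D=I$ has a stable pattern. The medium can be chosen to be a simple graph, or a domain in $\mathbb R^3$.

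In particular, for $\ell_1$ and $\ell_\infty$ no fixed fraction of $\lambda_2$ is valid. These examples have many species, but the next theorem shows that (2) already fails with two.

**Theorem 2 (only Arcak's norms work).** Let all $d_k>0$. Fix a norm on $\mathbb R^n$ that is not of the form $\sqrt{x^TPx}$ with $P\succ0$ and $PD+DP\succeq0$. Then on some simple graph, and on some domain in $\mathbb R^3$, there is an admissible $f$ that satisfies (2) and has a stable pattern.

We deduce this from a classification of tests of the form "$J(x)-\lambda_2D\in\mathcal U$ for all $x$".

**Theorem 3 (the exact test for excluding patterns).** Let all $d_k>0$, and let $\mathcal U\subset\mathbb R^{n\times n}$ be nonempty, open and connected. The following are equivalent.

1. There is a real matrix $H$, not necessarily symmetric, such that
$$HA+A^TH^T\prec0\quad\text{for all }A\in\mathcal U,\qquad HD+DH^T\succeq0 .$$
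2. On every medium, no admissible $f$ with $J(x)-\lambda_2D\in\mathcal U$ for all $x$ has a pattern.

The equivalence persists if statement 2 is restricted to simple graphs, or to domains in $\mathbb R^3$.

Finally, fix the medium. A *Markovian coupling* is a time-homogeneous Markov process $(\xi_t,\eta_t)$ on $X\times X$ whose components each have transition semigroup $e^{-tL}$ and stay together after their meeting time $T$. Let $\kappa(X)$ be the supremum of all $\kappa$ for which some Markovian coupling satisfies
$$\sup_{\xi,\eta}\mathbb P_{\xi,\eta}(T>t)=O(e^{-\kappa t}).$$
Testing on an eigenfunction gives $\kappa(X)\le\lambda_2$. Couplings with rate $\lambda_2$ are the *efficient* couplings of Burdzy and Kendall [6]. See also Salez [18] on the related optimal Ollivier–Ricci curvature.

**Theorem 4 (the exact constant on a fixed graph).**

(a) Let $X$ be any medium and let $0\le\kappa<\kappa(X)$. Suppose that $D=dI$ and the norm is arbitrary, or that the norm is $\|Qx\|_p$. If $\mu(J(x)-\kappa D)\le-c$ for all $x$, then $[u(t)]\le e^{-ct}[u(0)]$ for a continuous seminorm that vanishes exactly on constants. If $X$ is a graph or $D=dI$, this seminorm can be taken equivalent to $\max_{\xi,\eta}\|u(\xi)-u(\eta)\|$.

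(b) Let $X$ be a graph with $N$ vertices and let $\lambda>\kappa(X)$. With $D=I$ and $n=\binom N2$, some admissible $f$ with $\sup\mu_\infty(J)<\lambda$ has a stable pattern on $X$.

So for $D=I$, criterion (2) is valid in all norms on a given graph if and only if $\kappa(X)=\lambda_2$. On a convex domain, the classical reflection coupling gives $\kappa(X)\ge\pi^2/\operatorname{diam}(X)^2$ [19], which makes (a) explicit in every dimension.

## 2. Decay estimates and the proof of Theorem 1(a)

Let $\rho\ge1$ be a measurable function, and $\nu$ a finite measure, on the pairs of distinct points of $X$. Let $[u]$ be the $L^p(\nu)$ norm of $\|u(\xi)-u(\eta)\|/\rho(\xi,\eta)$. For $p=\infty$ we take the supremum over all pairs. This seminorm is continuous on $C(X;\mathbb R^n)$. We use the same notation for scalar functions.

**Lemma 5.** Suppose that $[e^{-tL}\varphi]\le e^{-\kappa t}[\varphi]$ for all scalar $\varphi$ and all $t\geq 0$. Suppose that the norm is $\|Qx\|_p$, or that $p=\infty$ and $D=dI$. If $\mu(J-\kappa D)\le-c$, then $[u(t)]\le e^{-ct}[u(0)]$.

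*Proof.* The semigroup $S_t=e^{-tD(L-\kappa)}$ does not increase $[\cdot]$. In the first case this holds because $[u]$ is a weighted $\ell_p$ norm of the numbers $[u_k]$. In the second it holds because $[u]=\sup_{\|\ell\|_*\le1}[\ell^Tu]$.

Put $g(x)=f(x)-\kappa Dx$. Variation of constants gives, in the uniform norm,
$$u(t+h)=S_h\big(u(t)+hg(u(t))\big)+o(h).$$
By Dini's theorem, $\|I+hJ_g\|\le1-ch+o(h)$ uniformly on the compact convex hull of $u(t,X)$. Integrating along segments gives $[u(t+h)]\le(1-ch)[u(t)]+o(h)$. Gronwall's lemma finishes the proof. ∎

*Proof of Theorem 1(a).* Take $\rho=1$ and $\nu=m\otimes m$. For scalar $\varphi$, put
$$z_t(\xi,\eta)=e^{-tL}\varphi(\xi)-e^{-tL}\varphi(\eta).$$
This function evolves under the symmetric Markov semigroup $\mathbf P_t=e^{-tL}\otimes e^{-tL}$, whose spectral gap is $\lambda_2$. By Lemma 5 it suffices to show $\|z_t\|_p\le e^{-\theta_p\lambda_2t}\|z_0\|_p$. For $p=1,\infty$ this is the contractivity of $\mathbf P_t$.

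For $1<p<\infty$ we use the Stroock–Varopoulos argument (compare [7]). Write $a^{[r]}=|a|^r\operatorname{sgn}a$. Cauchy–Schwarz applied to $\int_b^a|s|^{p/2-1}ds$ gives
$$(a-b)\big(a^{[p-1]}-b^{[p-1]}\big)\ge\theta_p\big(a^{[p/2]}-b^{[p/2]}\big)^2 .$$
The function $v=z_t^{[p/2]}$ is antisymmetric in $(\xi,\eta)$, so it has mean zero. Integrating the last inequality against the symmetric kernel of $\mathbf P_h$ yields
$$\langle z_t^{[p-1]},z_t-z_{t+h}\rangle\ge\theta_p\langle v,(I-\mathbf P_h)v\rangle\ge\theta_p(1-e^{-\lambda_2h})\|z_t\|_p^p .$$
For $t>0$, divide by $h$ and let $h\downarrow0$. We get $\frac d{dt}\|z_t\|_p^p\le-p\theta_p\lambda_2\|z_t\|_p^p$. ∎

## 3. Tools for constructing patterns

In this section all $d_k>0$.

**Lemma 6 (interpolation).** Let $a_1,\dots,a_N\in\mathbb R^n$ have mutual distances at least $\sigma$ in some norm, and let $\|e_i\|\le\eta$. There is an admissible $g$ with $g(a_i)=e_i$ and $\|J_g\|\le3\eta/\sigma$.

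*Proof.* Choose a smooth $(3/\sigma)$-Lipschitz function $\beta$ with $\beta(0)=1$, supported in the open ball of radius $\sigma/2$. Set $g(x)=\sum_i\beta(x-a_i)e_i$. The summands have disjoint supports. ∎

Call a pattern $(x_i)$ on a graph *nondegenerate* if its linearization is invertible. Call it *strongly stable* if $J(x_i)+J(x_i)^T\prec0$ for all $i$. Since $DL$ is positive semidefinite, a strongly stable pattern is stable and nondegenerate.

**Lemma 7 (stabilization).** Let an admissible $f$ have a pattern $(x_i)$ on a graph. For all $C,\varepsilon>0$ there is an admissible $\tilde f$ with the same pattern such that
$$J_{\tilde f}(x_i)=J_f(x_i)-CI,\qquad \|J_{\tilde f}(x)-J_f(x)+Cb(x)I\|\le\varepsilon\quad\text{for all }x,$$
where $0\le b(x)\le1$.

*Proof.* Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For each distinct value $a$ of the pattern, subtract from $f$ the field
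$$C\,\chi\big(\gamma\log(|x-a|/r)\big)(x-a).$$
Here $|\cdot|$ is the Euclidean norm, and $r$ is small enough that the supports are disjoint. The Jacobian of this field is $C\chi I+O(C\gamma)$. Take $\gamma>0$ small. ∎

A large $C$ makes the pattern strongly stable, and increases $\sup\mu(J-\lambda_2D)$ by at most $\varepsilon$. A small generic $C$ makes it nondegenerate, with an arbitrarily small uniform change in $J$.

**Lemma 8 (transfer).** Let an admissible $f$ have a nondegenerate pattern on a graph $G$. Then the same $f$ and $D$ have patterns on simple graphs, and on domains in $\mathbb R^3$, whose $\lambda_2$ is arbitrarily close to $\lambda_2(G)$. If the original pattern is strongly stable, the new ones are stable.

*Proof for simple graphs.* By the implicit function theorem we may perturb the masses and weights to be rational. Choose an integer $q$ such that all $qw_{ij}/m_i$ are integers. Then choose a large integer $k$ such that all $km_i$ are integers.

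Replace vertex $i$ by a clique on $km_i$ vertices. Join cliques $i$ and $j$ by a biregular bipartite graph with degrees $qw_{ij}/m_i$ and $qw_{ij}/m_j$. Give every edge weight $1/q$.

On functions that are constant on each clique, the new Laplacian acts as $L$. So the pattern lifts, and strong stability is preserved. On the orthogonal complement, the new Laplacian is at least $k\min_i m_i/q$. So $\lambda_2$ is unchanged for large $k$.

*Proof for domains.* We use the classical thin-channel construction (compare [8, 11]) and include the details.

*Geometry.* Place the $N$ vertices far apart and in general position in $\mathbb R^3$, and draw the edges as segments. Surround vertex $i$ by a smooth convex room $U_i$ of volume $m_i$. Make its boundary flat and perpendicular to each segment near the point where that segment leaves it. Let $\ell_{ij}$ be the length of a segment outside the rooms. Thicken this part to a cylinder of cross-sectional area $\varepsilon^2w_{ij}\ell_{ij}$. Round each junction using the $\varepsilon$-dilate of a fixed smooth profile.

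Call the resulting domain $\Omega_\varepsilon$. Up to a change of variables, $L_\varepsilon=-\varepsilon^{-2}\Delta$ is the Neumann Laplacian of $\varepsilon\Omega_\varepsilon$. Put
$$\mathcal E_\varepsilon(v)=\varepsilon^{-2}\int_{\Omega_\varepsilon}|\nabla v|^2,\qquad \mathcal E(x)=\sum_{i<j}w_{ij}(x_i-x_j)^2 .$$
Identify $x\in\mathbb R^N$ with the step function $\sum x_i1_{U_i}$, and extend all functions by zero to $\mathbb R^3$. We claim two properties as $\varepsilon\to0$.

- **(A)** Each step function $x$ is the $L^2$ limit of functions $v_\varepsilon$, linear in $x$, with $\mathcal E_\varepsilon(v_\varepsilon)\to\mathcal E(x)$.
- **(B)** If $\|v_\varepsilon\|_2$ and $\mathcal E_\varepsilon(v_\varepsilon)$ are bounded, then a subsequence converges in $L^2$ to a step function $x$ with $\mathcal E(x)\le\liminf\mathcal E_\varepsilon(v_\varepsilon)$.

For (A), extend $x$ as a constant across each junction and interpolate linearly along the cylinders.

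For (B), we have $\|\nabla v_\varepsilon\|_2=O(\varepsilon)$. Let $x_i^\varepsilon$ be the mean of $v_\varepsilon$ on $U_i$. The Sobolev–Poincaré inequality gives $\|v_\varepsilon-x_i^\varepsilon\|_{L^6(U_i)}=O(\varepsilon)$. So on a half-ball of radius $\varepsilon$ in $U_i$ at a junction, the mean of $v_\varepsilon$ is $x_i^\varepsilon+O(\varepsilon^{1/2})$.

Now apply the Poincaré and trace inequalities on the rescaled junction. The mean square of $v_\varepsilon-x_i^\varepsilon$ is $O(\varepsilon)$, both on the junction and on the adjacent end of the cylinder. Integrating along the cylinder shows that its contribution to $\int v_\varepsilon^2$ is $O(\varepsilon^2)$. By Cauchy–Schwarz, its contribution to $\mathcal E_\varepsilon$ is at least $w_{ij}(x_i^\varepsilon-x_j^\varepsilon)^2-o(1)$. This proves (B).

*Spectrum.* By (A) and min–max, $\limsup\lambda_k(L_\varepsilon)\le\lambda_k(L)$ for $k\le N$. By (B), along a subsequence the first $N$ eigenfunctions converge to orthonormal step functions $\phi_k$ with
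$$\mathcal E(\phi_k)\le\liminf\lambda_k(L_\varepsilon)\le\lambda_k(L).$$
Since $\sum_k\mathcal E(\phi_k)=\operatorname{tr}L$, equality holds throughout. Hence these eigenvalues converge and, by induction on $k$, the $\phi_k$ form an eigenbasis of $L$. Also $\lambda_{N+1}(L_\varepsilon)\to\infty$, since otherwise (B) would give $N+1$ orthonormal step functions.

*Existence.* Let $\Pi$ be the projection onto the first $N$ eigenfunctions, and write $u=v+w$ with $v=\Pi u$. The map $u\mapsto f(u)$ is Lipschitz on $L^2$, uniformly in $\varepsilon$. So for small $\varepsilon$ the equation
$$w=(DL_\varepsilon)^{-1}(I-\Pi)f(v+w)$$
is solved by contraction. Its solution $w(v)$ is continuous in $v$ and tends to $0$ uniformly for bounded $v$.

In eigenfunction coordinates, the remaining map $v\mapsto\Pi f(v+w(v))-DL_\varepsilon v$ converges locally uniformly to $x\mapsto f(x)-DLx$. A nondegenerate zero persists, by Brouwer degree. We obtain stationary solutions $u_\varepsilon$ that converge in $L^2$ to the given pattern $(x_i)$. They are nonconstant for small $\varepsilon$, and smooth by elliptic regularity.

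*Stability.* Let the pattern be strongly stable. We claim that for some $c>0$ and all small $\varepsilon$,
$$\langle v,(J(u_\varepsilon)-DL_\varepsilon)v\rangle\le-c\|v\|_2^2 .$$
Otherwise there are unit vectors $v_\varepsilon$ on which this form is at least $-o(1)$. Their energies are bounded, so by (B) a subsequence converges to a unit step function $v$. The bounded functions $J(u_\varepsilon)$ converge in measure to $J(x_i)$ on $U_i$. Hence $\sum m_iv_i^TJ(x_i)v_i\ge0$, a contradiction. ∎

## 4. Proof of Theorem 1(b)

We construct an $\ell_p^n$-valued approximate eigenfunction, with eigenvalue close to $\theta_p\lambda_2$, whose error is much smaller than the distance between its values. Lemma 6 then turns it into a pattern. The construction is suggested by the $L^p$ spectrum of the hyperbolic plane, whose bottom is $\theta_p/4$ [10].

We use the following fact.

**Fact.** For all $\varepsilon,R>0$ there is a closed connected hyperbolic surface $\Sigma$ with injectivity radius greater than $10R$, whose nonzero Laplace eigenvalues are all at least $\frac14-\varepsilon^2$.

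Indeed, take a Weil–Petersson random surface of genus $g\to\infty$. The spectral condition holds with probability tending to $1$, by Anantharaman and Monk [4]. The probability that the systole exceeds $20R$ has a positive limit, by Mirzakhani and Petri [14, Theorem 4.1].

Assume first that $p<\infty$. Put $s=1/p$, so that $\theta_p=4s(1-s)$.

### Step 1. An averaging operator

Fix $0<\tau\le1$ with $e^{2\tau}\theta_p<\theta$. Let $k(\xi,\zeta)\ge0$ be a smooth kernel on the hyperbolic plane that depends only on $d(\xi,\zeta)$, vanishes for $d>\tau$, and has integral $1$. Let $K$ be the associated integral operator. In the upper half-plane model, put
$$a(t)=\int k(\mathrm i,\zeta)(\operatorname{Im}\zeta)^t\,d\zeta ,$$
where $d\zeta$ is hyperbolic area. Selberg's lemma [12, §1.8] says that $-\Delta\phi=t(1-t)\phi$ implies $K\phi=a(t)\phi$. In particular, $a(t)=a(1-t)$ and $a(0)=a(1)=1$.

On the support of the integrand, $|\log\operatorname{Im}\zeta|\le\tau$. Hence $e^{-\tau}\beta\le a''\le e^\tau\beta$ on $[0,1]$, where $\beta=a''(0)>0$. It follows that
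$$1-a(s)\le \tfrac12e^\tau\beta s(1-s),\qquad 1-a(\tfrac12)\ge \tfrac18e^{-\tau}\beta .$$
We can therefore fix $0<\varepsilon<\frac12$ such that
$$\lambda:=1-a(s)<\theta\Lambda,\qquad\text{where }\Lambda:=1-a(\tfrac12+\varepsilon)>0. \tag{3}$$

Take $\Sigma$ from the Fact, with $R$ large. Its nonzero eigenvalues have the form $t(1-t)$ with $\frac12\le\operatorname{Re}t\le\frac12+\varepsilon$. For such $t$, convexity and symmetry give $|a(t)|\le a(\operatorname{Re}t)\le a(\frac12+\varepsilon)$. Thus
$$I-K\succeq\Lambda\quad\text{on mean-zero functions in }L^2(\Sigma). \tag{4}$$
Below, the positive constants $c,C$ do not depend on $R$ or $\Sigma$.

### Step 2. An approximate eigenfunction on $\Sigma$

Fix a smooth $\chi:\mathbb R\to[0,1]$, supported in $(1,4)$ and equal to $1$ on $[2,3]$. Define $Y:\Sigma\to L^p(\Sigma)$ by
$$Y(\xi)(z)=R^{-s}\psi(d(\xi,z)),\qquad\psi(r)=e^{-sr}\chi(r/R).$$
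We claim:

- **(i)** The first two derivatives of $Y$ along unit-speed geodesics have norm at most $C$.
- **(ii)** $\|KY(\xi)-a(s)Y(\xi)\|_p\le C/R$, where $K$ acts in the variable $\xi$.
- **(iii)** $\|Y(\xi)-Y(\eta)\|_p\ge c\min(1,d(\xi,\eta))$.

The area element in polar coordinates is $\sinh r\,dr\,d\alpha$, and $sp=1$. So any function bounded by $R^{-s}e^{-sr}$ and supported in $R-1\le r\le4R+1$ has $L^p$ norm at most $C$. Claim (i) follows, since $|\psi'|,|\psi''|\le Ce^{-sr}$, $|\nabla r|=1$ and $|\nabla^2r|\le\coth r$.

For (ii), only points $z$ with $r=d(\xi,z)\in[R-1,4R+1]$ contribute. Lift $\xi$ to $\mathrm i$ and $z$ to $\mathrm ie^r$. For $d(\mathrm i,\zeta)\le1$, the formula
$$\cosh d(\zeta,z)=\frac{|\zeta|^2+e^{2r}}{2e^r\operatorname{Im}\zeta}$$
gives $d(\zeta,z)=r-\log\operatorname{Im}\zeta+O(e^{-2r})$. Hence
$$\psi(d(\zeta,z))=(\operatorname{Im}\zeta)^s\psi(r)+O(e^{-sr}/R).$$
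Integrating against $k(\mathrm i,\zeta)$ proves (ii).

For (iii), write $d=d(\xi,\eta)$. Consider points $z$ with $r=d(\xi,z)\in[2R,3R]$ whose direction from $\xi$ makes an angle of at least $2\pi/3$ with a shortest geodesic to $\eta$.

If $d>7R$, then $Y(\eta)(z)=0$. If $d\le7R$, the distances can be computed in the hyperbolic plane. There the distance to $z$ is convex along the geodesic from $\xi$ to $\eta$, with initial slope at least $\frac12$. So $d(\eta,z)\ge r+d/2$. In both cases
$$Y(\xi)(z)-Y(\eta)(z)\ge R^{-s}e^{-sr}(1-e^{-sd/2}).$$
Integrating the $p$th power over these $z$ proves (iii).

### Step 3. Discretization

Put $\delta=R^{-1/2}$. Let $\{\xi_i\}$ be a maximal $\delta$-separated set in $\Sigma$, with Voronoi cells $V_i$. Then $B(\xi_i,\delta/2)\subset V_i\subset \overline B(\xi_i,\delta)$. Let $E$ denote averaging over cells. Define a graph by
$$m_i=|V_i|,\qquad w_{ij}=\int_{V_i}\int_{V_j}k .$$
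Its Laplacian is $L=I-EK$, acting on functions that are constant on cells. By (4), the graph is connected and $\lambda_2\ge\Lambda$.

Let $y=EY$, with values $y_i\in L^p(\Sigma)$. We show that, for large $R$,
$$\|(Ly)_i-\lambda y_i\|_p\le C\delta^2,\qquad\|y_i-y_j\|_p\ge c\delta\quad(i\ne j). \tag{5}$$

For the first bound, write
$$Ly-\lambda y=EK(Y-EY)-E(KY-a(s)Y).$$
The last term is $O(\delta^2)$ by (ii). Since $Y-EY$ has mean zero on each cell,
$$K(Y-EY)(\xi)=\sum_j\int_{V_j}\big(k(\xi,\zeta)-k(\xi,\xi_j)\big)\big(Y(\zeta)-y_j\big)\,d\zeta .$$
Both factors are $O(\delta)$, and the integrand vanishes outside $B(\xi,2)$. This proves the first bound.

For the second, let $b_i\in\overline B(\xi_i,\delta)$ be the Riemannian barycentre of $V_i$, so that $\int_{V_i}\exp_{b_i}^{-1}\zeta\,d\zeta=0$. Taylor's formula and (i) give $y_i=Y(b_i)+O(\delta^2)$. By (iii), it suffices to show $d(b_i,b_j)\ge c\delta$.

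This is clear if $d(\xi_i,\xi_j)\ge3\delta$. Otherwise, work in a small ball containing both cells. Let $h$ be the signed distance to the bisector of $\xi_i$ and $\xi_j$, positive at $\xi_i$. Then $|\nabla h|=1$ and $|\nabla^2h|\le1$. We have $h\ge0$ on $V_i$ and $h\ge\delta/4$ on $B(\xi_i,\delta/4)$. So the mean of $h$ on $V_i$ is at least $c\delta$.

Taylor's formula now gives $h(b_i)\ge c\delta-C\delta^2$. Likewise $h(b_j)\le-c\delta+C\delta^2$. This proves (5).

### Step 4. The vector field

Approximate the finitely many $y_i$ by simple functions on one finite partition of $\Sigma$. Such functions form a space isometric to $\ell_p^n$. So we may assume that $y_i\in\ell_p^n$ and that (5) still holds.

Lemma 6 gives $g$ with $g(y_i)=(Ly)_i-\lambda y_i$ and $\|J_g\|_p\le C\delta$. Set $f(x)=\lambda x+g(x)$. Then $y$ is a pattern. By (3), for large $R$,
$$\sup\mu_p(J)\le\sup\|J\|_p\le\lambda+C\delta<\theta\Lambda\le\theta\lambda_2 . \tag{6}$$

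For $p=\infty$, take the configuration constructed for $p=1$. Embed $\ell_1^n$ linearly and isometrically in $\ell_\infty^{2^n}$, which preserves (5), and then apply Lemma 6 in the same way.

In all cases, Lemmas 7 and 8 complete the proof. ∎

By (6), $\theta_p$ is also the best constant in Othmer's criterion when the Lipschitz constant is measured in $\ell_p$.

**A nearly sharp example on cubic graphs.** Take a cubic Ramanujan graph of girth greater than $20R$ [15], so that $\lambda_2\ge3-2\sqrt2$. Put $y_i(z)=R^{-s}2^{-sd(i,z)}\chi(d(i,z)/R)$. As in Step 2, the $y_i$ are $c$-separated in $\ell_p$, and
$$Ly=(3-2^s-2^{1-s})y+O(1/R).$$
Step 4 then gives patterns whenever $\theta>(3-2^s-2^{1-s})/(3-2\sqrt2)$, a number that is at most $1.01\,\theta_p$. In particular, the cases $p=1,\infty$ of Theorem 1(b) do not need the Fact.

## 5. Proofs of Theorems 3 and 2

### Theorem 3: statement 1 implies statement 2

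Let $u$ be stationary with mean $\bar u$, and put $v=u-\bar u$. Define
$$\bar A(\xi)=\int_0^1J(\bar u+tv(\xi))\,dt-\lambda_2D .$$
Multiply the stationary equation by $v^TH$ and integrate. Since $v$ has mean zero,
$$\int v^TH\bar Av\,dm=\int v^THD(L-\lambda_2)v\,dm=\sum_{k\ge2}(\lambda_k-\lambda_2)\,v_k^THDv_k\ge0,$$
where $v_k\in\mathbb R^n$ are the eigenfunction coefficients of $v$. The integrand on the left is negative wherever $v\ne0$. Hence $v=0$.

### Theorem 3: statement 2 implies statement 1

Suppose that statement 1 fails. We construct a pattern.

*Duality.* Let $\mathcal K$ be the convex cone of finite sums $\sum_kD^{-1}A_kv_kv_k^T$ with $A_k\in\mathcal U$. We claim that $\mathcal K$ contains a symmetric positive definite matrix.

If not, separation gives $W\ne0$ with $\operatorname{tr}(WS)\le0$ on $\mathcal K$ and $\operatorname{tr}(WS)\ge0$ for all symmetric $S\succeq0$. Then $H=WD^{-1}$ is nonzero, and
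$$v^THAv\le0,\qquad v^THDv\ge0\qquad(v\in\mathbb R^n,\ A\in\mathcal U).$$

Suppose $v^THAv=0$ for some $v\ne0$ and some $A\in\mathcal U$. Since $\mathcal U$ is open, $H^Tv=0$. Then for every $A'\in\mathcal U$, the vector $v$ is a null vector of the semidefinite matrix $HA'+A'^TH^T$, so $HA'v=0$. The vectors $A'v$ fill an open set, so $H=0$, which is false. The first inequality is therefore strict for $v\neq0$, and statement 1 holds. This contradiction proves the claim.

Fix a symmetric positive definite
$$S=\sum_{k=1}^qD^{-1}A_kv_kv_k^T,\qquad A_k\in\mathcal U,\quad v_k\ne0 .$$
By splitting terms we may assume $q>n$.

*The vector field.* We realize the matrices $A_k$ at widely separated scales. Choose a smooth path $A:\mathbb R\to\mathcal U$, constant near $\pm\infty$, with $A(k)=A_k$. Put
$$g(x)=A(\varepsilon\log|x|)\,x,\qquad g(0)=0 .$$
This field is smooth, and $J_g(x)=A(\varepsilon\log|x|)+O(\varepsilon)$ uniformly. Fix $\varepsilon$ so small that $J_g$ stays in a compact subset of $\mathcal U$.

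*The graph.* Take vertices $\pm1,\dots,\pm q$, and put
$$x_{\pm k}=\pm e^{k/\varepsilon}\frac{v_k}{|v_k|},\qquad m_{\pm k}=\tfrac12|v_k|^2e^{-2k/\varepsilon},\qquad y_i=D^{-1}g(x_i).$$
Then $\sum m_ix_i=\sum m_iy_i=0$ and $\sum m_iy_ix_i^T=S$. Define
$$(M\varphi)_i=\sum_jm_j\,(y_i^TS^{-1}y_j)\,\varphi_j .$$
The operator $M$ is self-adjoint and positive semidefinite on $L^2(m)$. It annihilates constants, has rank at most $n$, and satisfies $Mx=y$.

Let $\bar\varphi$ denote the $m$-mean of $\varphi$, and set $L\varphi=\lambda(\varphi-\bar\varphi)+M\varphi$. For large $\lambda$ this is the Laplacian of a graph with positive weights
$$w_{ij}=m_im_j\Big(\frac{\lambda}{\sum_l m_l}-y_i^TS^{-1}y_j\Big).$$
Since $\operatorname{rank}M<2q-1$, we have $\lambda_2=\lambda$.

For $f(x)=g(x)+\lambda Dx$ we get $f(x_i)=D(y_i+\lambda x_i)=D(Lx)_i$. So $x$ is a pattern, and $J_f-\lambda_2D=J_g$ stays in a compact subset of $\mathcal U$. Lemma 7 with small $C$, followed by Lemma 8, gives examples on simple graphs and on domains in $\mathbb R^3$. ∎

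### Proof of Theorem 2

The set $\mathcal U=\{A:\mu(A)<0\}$ is open and convex. Suppose that statement 1 of Theorem 3 fails for it. The construction above then gives a pattern on a graph, with (2) satisfied. Lemma 7 with large $C$ and Lemma 8 give the required stable patterns.

It remains to show that statement 1 forces the norm to have the excluded form. Since $-I\in\mathcal U$, we can write $H^T=P+B$, with $P$ symmetric positive definite and $B$ skew.

Let $\|v\|=1$, and let $\ell$ be any norming functional, so that $\ell^Tv=\|\ell\|_*=1$. The matrix $A=v\ell^T-I$ has $\mu(A)\le0$, so $HA+A^TH^T\preceq0$. Since $Av=0$, the vector $v$ is a null vector of this semidefinite matrix. Hence $A^TH^Tv=0$, that is,
$$\ell=\frac{H^Tv}{v^TPv}.$$
The norming functional is thus unique. So the norm is differentiable away from $0$, and
$$\nabla\Big(\log\|x\|-\tfrac12\log x^TPx\Big)=\frac{Bx}{x^TPx}.$$

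Integrate this gradient around the closed curve $x(t)=a\cos t+b\sin t$, where $a,b$ are linearly independent. Since $\dot x^TBx=b^TBa$,
$$0=b^TBa\int_0^{2\pi}\frac{dt}{x(t)^TPx(t)} .$$
Therefore $B=0$. So $H=P$, the norm is a constant multiple of $\sqrt{x^TPx}$, and $PD+DP\succeq0$. ∎

## 6. Proof of Theorem 4

### Part (a)

Choose a Markovian coupling with rate greater than $\kappa$. On pairs of distinct points, define
$$\mathcal T_tz=\mathbb E\big[z(\xi_t,\eta_t);\,T>t\big],\qquad\rho=\mathbb Ee^{\kappa T},\qquad\omega=\int_0^\infty e^{\kappa t}(m\otimes m)\mathcal T_t\,dt .$$
The function $\rho$ is bounded and at least $1$, and the measure $\omega$ is finite. The Markov property gives
$$\mathcal T_t\rho\le e^{-\kappa t}\rho,\qquad\omega\mathcal T_t\le e^{-\kappa t}\omega .$$

If $z(\xi,\eta)=\varphi(\xi)-\varphi(\eta)$, then $\mathcal T_tz(\xi,\eta)=e^{-tL}\varphi(\xi)-e^{-tL}\varphi(\eta)$. So the first inequality gives the hypothesis of Lemma 5 for $p=\infty$. That seminorm is equivalent to the oscillation. This settles the case $D=dI$ and the weighted $\ell_\infty$ case.

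For $p<\infty$ take $\nu=\rho\,\omega$. Hölder's inequality gives $|\mathcal T_tz|^p\le(\mathcal T_t\rho)^{p-1}\mathcal T_t(|z|^p\rho^{1-p})$. Therefore
$$\int|\mathcal T_tz|^p\rho^{1-p}\,d\omega\le e^{-p\kappa t}\int|z|^p\rho^{1-p}\,d\omega ,$$
and Lemma 5 applies again.

If $[\varphi]=0$, then $\int|z|\,d\omega=0$. So $e^{-tL}\varphi$ is constant for almost every $t$, and $\varphi$ is constant. On a graph, all seminorms with this kernel are equivalent. ∎

### Part (b)

Write $\kappa=\kappa(X)$. For a pair $e=(i,j)$ with $i<j$, put $\partial_e\varphi=\varphi_i-\varphi_j$.

*Step 1. An extremal pseudometric.* We find a nonzero pseudometric $\rho$ and, for each $e$, a function $\varphi^e$ that is $1$-Lipschitz for $\rho$ and satisfies
$$\partial_e\varphi^e=\rho(e),\qquad\partial_eL\varphi^e\le\kappa\rho(e). \tag{7}$$
Test functions of this kind appear in the dual formula for Ollivier curvature in [16].

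Fix $h>0$ so that $K=I-hL$ is stochastic with all $K_{ii}>\frac12$. For a pseudometric $\rho$, let $\mathcal W\rho(i,j)$ be the optimal transport cost, for the cost function $\rho$, between rows $i$ and $j$ of $K$. Then $\mathcal W\rho$ is a pseudometric that depends continuously on $\rho$.

Let $\rho_0$ be the discrete metric. Apply Brouwer's theorem to the normalization of $\rho\mapsto\mathcal W\rho+\varepsilon\rho_0$, on the set of pseudometrics with $\sum_e\rho(e)=1$. We obtain $\rho_\varepsilon$ and $r_\varepsilon>0$ with
$$\mathcal W\rho_\varepsilon+\varepsilon\rho_0=r_\varepsilon\rho_\varepsilon .$$
In particular, $\rho_\varepsilon$ is a metric.

Run the optimal couplings for $\rho_\varepsilon$ at the jumps of a Poisson clock of rate $1/h$. This is a Markovian coupling, and
$$\mathbb E\rho_\varepsilon(\xi_t,\eta_t)\le e^{-(1-r_\varepsilon)t/h}\rho_\varepsilon(\xi_0,\eta_0).$$
Hence $(1-r_\varepsilon)/h\le\kappa$. Any limit point $\rho$ of $\rho_\varepsilon$ as $\varepsilon\to0$ is therefore nonzero and satisfies $\mathcal W\rho\ge(1-h\kappa)\rho$.

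Kantorovich duality gives a $1$-Lipschitz $\varphi^e$ with $\partial_eK\varphi^e=\mathcal W\rho(e)$. Every coupling of rows $i$ and $j$ gives positive mass to $(i,j)$, because $K_{ii}+K_{jj}>1$. Complementary slackness then gives $\partial_e\varphi^e=\rho(e)$, and (7) follows.

*Step 2. From (7) to a pattern.* Fix $\kappa<\lambda'<\lambda$. Let $\Phi=(\varphi^e)_e:X\to\mathbb R^n$, and put $u=(I+tL)^{-1}\Phi$. If $t>0$ is small, then for every $e$ with $\rho(e)>0$,
$$\partial_eu^e\ge(1-t\kappa)\rho(e)-O(t^2)\ge\frac{\rho(e)}{1+t\lambda'} .$$
So $u$ is nonconstant, and for all $i,j$,
$$\|\Phi_i-\Phi_j\|_\infty\le\rho(i,j)\le(1+t\lambda')\|u_i-u_j\|_\infty .$$

Define $F:\mathbb R^n\to\mathbb R^n$ by McShane's formula
$$F^e(x)=\min_i\big(\varphi^e_i+(1+t\lambda')\|x-u_i\|_\infty\big).$$
It is $(1+t\lambda')$-Lipschitz in $\ell_\infty$, and $F(u_i)=\Phi_i$. Mollify $F$, and restore these values using Lemma 6. This gives a smooth $F$ with $F(u_i)=\Phi_i$ and Lipschitz constant less than $1+t\lambda$.

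Set $f(x)=(F(x)-x)/t$. Then $\sup\mu_\infty(J)<\lambda$ and $f(u_i)=(Lu)_i$. Lemma 7 makes this pattern stable. ∎

### Example: the Petersen graph

The Petersen graph with unit weights has $\lambda_2=2$. Let $\rho=3$ on adjacent pairs and $\rho=4$ on the other pairs. For $e=(i,j)$, define $\varphi^e$ by the table, and set it to $0$ at the remaining vertices. A *private neighbour* of $i$ is a neighbour of $i$ that is neither $j$ nor adjacent to $j$. Each of $i,j$ has two.

| pair $e$ | value at $i$, $j$ | value at private neighbours of $i$, of $j$ | $\partial_eL\varphi^e$ |
|---|---|---|---|
| adjacent | $\frac32,\ -\frac32$ | $2,\ -2$ | $4$ |
| nonadjacent | $2,\ -2$ | $\frac32,\ -\frac32$ | $6$ |

The girth is $5$, so values that differ by more than $3$ occur only at nonadjacent vertices. Hence each $\varphi^e$ is $1$-Lipschitz, and (7) holds with $\frac32$ in place of $\kappa$. Step 2 now gives a smooth vector field on $\mathbb R^{45}$ that has a stable pattern on this graph, although
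$$\sup\mu_\infty(J)<1.6<\lambda_2 .$$

## 7. What remains open

Theorem 1 gives the best constant that is independent of the number of species. We do not determine the best constant for fixed $n\ge2$, although Theorem 2 shows that it is less than $1$ when $p\neq2$. Our PDE counterexamples use nonconvex domains in $\mathbb R^3$. On a fixed domain we prove that $\kappa(X)$ is sufficient, but not that it is optimal.
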